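\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage{amssymb,mathtools,a4wide}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{example}[theorem]{Example}

\newcommand{\OO}{\mathcal O}
\newcommand{\CF}{\mathcal F}
\newcommand{\CL}{\mathcal L}
\newcommand{\CM}{\mathcal M}
\newcommand{\CN}{\mathcal N}
\newcommand{\CP}{\mathcal P}
\newcommand{\CU}{\mathcal U}
\newcommand{\CV}{\mathcal V}
\newcommand{\CW}{\mathcal W}
\newcommand{\CX}{\mathcal X}
\newcommand{\BA}{\mathbb A}
\newcommand{\BP}{\mathbb P}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\bY}{\boldsymbol Y}
\newcommand{\bM}{\boldsymbol M}
\newcommand{\bp}{\mathbf p}
\newcommand{\RG}{\mathbf R\Gamma}
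\newcommand{\vir}{^{\mathrm{vir}}}
\newcommand{\loc}{^{\mathrm{loc}}}
\newcommand{\Mbar}{\overline M_{g,n}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\vd}{vd}

\title{Stable supermaps and the Gromov--Witten theory of double covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The moduli superstack of stable supermaps has a perfect obstruction theory, but it is usually not proper. A sufficiently general quadratic form on the odd tangent bundle of the target localizes its virtual class to a proper substack. We compute the localized class in every genus. If the discriminant of the form is smooth, the class pushes forward to an explicit multiple of the Gromov--Witten virtual class of the double cover branched along the discriminant, twisted by a sign. For threefolds we allow the discriminant to have nodes, and we express the primary invariants as signed sums of Gromov--Witten invariants of a resolution of the double cover.

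The forms may take values in a line bundle. We therefore also prove, in all genera and for insertions coming from the base, the equivalence between hybrid Landau--Ginzburg models and double covers predicted by C\u{a}ld\u{a}raru, Distler, Hellerman, Pantev and Sharpe. This includes the model of four quadrics in $\BP^7$, which describes a noncommutative resolution of a nodal octic double solid.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Overview and motivation}
Let $\bY$ be a smooth projective superscheme of dimension $r|s$ with bosonic reduction $X$. Let $\CF$ be the conormal bundle of $X$ in $\bY$, viewed as an ordinary vector bundle of rank $s$. Bruzzo, Hern\'andez Ruip\'erez, Pavia and Ricolfi \cite{BHPR} constructed a perfect obstruction theory on the superstack of stable supermaps to $\bY$, as the input for a super Gromov--Witten theory. We write $\bM$ for this superstack in genus $g$ and class $\beta$, with $n$ Neveu--Schwarz punctures and no Ramond--Ramond punctures. Its even virtual dimension is
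\begin{equation}\label{eq:vd}
\vd=(r-3)(1-g)+n+\int_\beta\bigl(c_1(T_X)-c_1(\CF)\bigr).
\end{equation}
Two problems remain. One has to extract numbers from a stack which is in general not proper \cite{BHR}, and one has to find out what they count.

Formula \eqref{eq:vd} suggests an answer to the second problem. It is the virtual dimension of stable maps to an $r$-fold with canonical bundle $K_X\otimes\det\CF$, such as a double cover of $X$ branched along a section of $(\det\CF)^2$. We prove that this agreement of dimensions comes from an equality of virtual classes. In every genus, \emph{the odd directions of the target can be traded for a branched double cover}.

\subsection{The virtual class}
A supercycle is a pair of cycles on the bosonic reduction \cite{BHRM}. The natural class in dimension \eqref{eq:vd} is therefore the virtual class of the bosonic reduction of $\bM$, defined by the even part of the obstruction theory. This is the class we study. It differs from the classes of \cite{KSY,Dang}, which also involve characteristic classes of the odd directions of the moduli space.

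Call $q\in H^0(X,\Sym^2\CF)$ \emph{admissible} if it defines a smooth hypersurface in the bundle of lines in $\CF^\vee$. If $\Sym^2\CF$ is globally generated, a general $q$ is admissible.

\begin{thm}[Propositions \ref{prop:loc} and \ref{prop:bos}]\label{thm:A}
If an admissible $q$ exists, the virtual class of $\bM$ lifts to the proper stack of stable spin maps to $X$. The lift is independent of $q$ and invariant under deformations of $(\bY,q)$.
\end{thm}

Theorem \ref{thm:A} applies the cosection localization of Kiem and Li \cite{KL} exactly as it is used for Landau--Ginzburg models in \cite{CLL,Clader,FJR}. The new results are the next two theorems, which compute the lift. Let $[\bM]^+$ and $[\bM]^-$ be its pushforwards to $\Mbar(X,\beta)$ from the components with even and odd spin structure. Put $k=\int_\beta c_1(\CF)$.

\subsection{Double covers}
The determinant of $q$ is a section of $(\det\CF)^2$. Let $\Delta$ be its zero locus, $Z\to X$ the associated double cover, and $\sqrt{X/\Delta}=[Z/\mu_2]$ the root stack.

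\begin{thm}[Theorem \ref{thm:main}, Corollary \ref{cor:root}]\label{thm:B}
Suppose that $\Delta$ is smooth. For all $g,n,\beta$, the following identities hold in the Chow group of $\Mbar(X,\beta)$:
\begin{align*}
[\bM]^++(-1)^s[\bM]^-&=(-1)^k\,4^{\,g-1-k}\;\nu_*\bigl(\eps\,[\Mbar(Z)]\vir\bigr),\\
[\bM]^+-(-1)^s[\bM]^-&=(-1)^k\,2^{\,g-1-2k}\;\nu'_*\bigl(\eps'\,[\Mbar(\sqrt{X/\Delta})]\vir\bigr).
\end{align*}
On the right we take all curve classes over $\beta$ and untwisted markings, and $\nu,\nu'$ are the maps to $\Mbar(X,\beta)$. The signs $\eps,\eps'$ are given by the second Stiefel--Whitney classes of explicit orthogonal bundles. They are trivial if $s=1$.
\end{thm}

If $\Sym^2\CF$ is globally generated, the theorem applies whenever $s=1$ or $r\leqslant2$. Every smooth double cover arises from a superscheme with $s=1$.

\subsection{Threefolds and noncommutative resolutions}
On a threefold, a general form drops rank by two at finitely many points, and $Z$ has nodes above them. Let $\widetilde Z$ be the blow-up of the nodes.

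\begin{thm}[Theorem \ref{thm:nodal}]\label{thm:C}
Let $r=3$, let $s$ be even, let $\Sym^2\CF$ be globally generated and let $q$ be general. For $\beta\neq0$ and classes $\gamma_i\in A^{>0}(X)$,
\[
\int_{[\bM]^++[\bM]^-}\prod_i\ev_i^*\gamma_i=(-1)^k\,4^{\,g-1-k}\sum_{\beta'}\eps(\beta')\,\langle\gamma_1,\dots,\gamma_n\rangle^{\widetilde Z}_{g,\beta'} .
\]
The sum is over the classes $\beta'$ above $\beta$ that have degree zero on every exceptional divisor.
\end{thm}

We prove Theorem \ref{thm:C} and the first identity of Theorem \ref{thm:B} for forms with values in any line bundle. In that generality the left-hand sides are the invariants of the \emph{hybrid model} of a quadric fibration. It was predicted in \cite{CDHPS} that such a model is equivalent to the double cover with a $B$-field, or to a noncommutative resolution of it; see also \cite{Hori,ASS}. The counterpart for derived categories comes from the work of Kuznetsov \cite{Kuz}. In the nodal case, Katz, Klemm, Schimannek and Sharpe \cite{KKSS} predicted from mirror symmetry that the invariants are signed counts of curves on a resolution. They use a non-K\"ahler small resolution, whereas we use the projective variety $\widetilde Z$. Hybrid invariants have been computed in genus zero \cite{Clader,EK}. We know of no earlier proof of the comparison with the double cover in positive genus.

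Some cases are not covered. We do not treat Ramond--Ramond punctures, singular discriminants outside the setting of Theorem \ref{thm:nodal}, or targets with no admissible form, such as $\BP^{r|s}$ with $r,s>0$.

\subsection{Structure of the paper}
Section \ref{sec:classical} collects the tools. Section \ref{sec:class} constructs the class.

Theorem \ref{thm:B} is proved in Section \ref{sec:smooth}. We degenerate $X$ to a weighted normal cone of $\Delta$ and localize both sides with respect to the torus of the degeneration. Away from $\Delta$, the sum over spin structures vanishes unless the curve lifts to $Z$. Near $\Delta$, the two sides are related by the duplication formula for Bernoulli polynomials, up to errors at Ramond nodes which cancel in pairs. A cancellation of this kind appears for the spin Chiodo classes of Giacchetto, Kramer and Lewa\'nski \cite{GKL}.

Section \ref{sec:nodal} proves Theorem \ref{thm:C}, using a second degeneration and a dimension count modelled on that of Li and Ruan \cite{LR}. It ends with two numerical checks. Two technical proofs are deferred to Appendix \ref{app}.

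\subsection*{Conventions and notations}
We work over $\mathbb C$, with rational Chow groups. An \emph{orbifold} is a smooth proper Deligne--Mumford stack with projective coarse space. Curve classes are homology classes on the coarse space. Twisted curves are balanced, and their markings are untwisted unless stated otherwise. Pullbacks of bundles to curves are left implicit, and $\RG$ denotes derived pushforward along a family of curves. If $F$ is perfect in degrees $[0,1]$, then $\Tot(F)$ is its derived total space. We put $T=\mathbb G_m$ and $A^*(BT)=\mathbb Q[\lambda]$. We replace $T$ by finite covers when needed, so weights are rational numbers.

\section{Classical theory: cosections and spin curves}\label{sec:classical}

\subsection{Cosection localization}
A \emph{potential} on a quasi-smooth derived Deligne--Mumford stack $\CP$ is a morphism $w\colon\CP\to\BA^1[-1]$. Its differential is a cosection $h^1(\mathbb T_\CP)\to\OO$, whose zero locus we call $\CP(w)$. The virtual class lifts to a class $[\CP]\loc\in A_*(\CP(w))$, by \cite{KL}.

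\begin{fact}[{\cite[\S\S2--3]{CKL}}]\label{fact:KL}
The localized class has the following properties.
\begin{enumerate}
\item If $h\colon\CP'\to\CP$ is quasi-smooth and $\CP'$ has the potential $w\circ h$, then $\CP'(w\circ h)=h^{-1}\CP(w)$ and $[\CP']\loc=h^![\CP]\loc$.
\item Let $h\colon\CP\to\CN$ be a quasi-smooth map to a quasi-smooth stack. Suppose that the cosection vanishes on the relative obstruction sheaf only along $\CP(w)$. Then $[\CP]\loc=h^!_w[\CN]\vir$. The operation $h^!_w$ is defined after any base change, commutes with proper pushforward, and sends the class of a smooth variety $B\to\CN$ to $[\CP\times_\CN B]\loc$.
\item Let $T$ act on $\CP$ preserving $w$. Let $\iota\colon\CP^T\to\CP$ be the fixed locus and $N$ the moving part of the tangent complex. After inverting $\lambda$,
\[
[\CP]\loc=\iota_*\bigl([\CP^T]\loc/e(N)\bigr).
\]
\end{enumerate}
\end{fact}

In \cite{CKL}, part (3) assumes that $N$ has a global resolution. We remove this assumption in \S\ref{app:loc}, following \cite{AKLPR}.

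The next lemma is proved in \S\ref{app:kn}. Its two parts are virtual forms of known properties of Witten's $2$-spin class, namely the parity formula and Ramond vanishing \cite{CLL,Pol}.

\begin{lemma}\label{lem:kn}
Let $\CN$ be proper and quasi-smooth. Let $F$ be perfect in degrees $[0,1]$, with a form $\Sym^2F\to\OO[-1]$, which we use as a potential on $\Tot(F)$. Suppose that $H=\Cone(F\to F^\vee[-1])$ is a vector bundle. Then the cosection vanishes exactly on the zero section, and:
\begin{enumerate}
\item if $H=0$, then $h^0(F)\bmod2$ is locally constant and $[\Tot F]\loc=(-1)^{h^0(F)}[\CN]\vir$;
\item if $H$ has positive rank and is trivial on a finite cover of the truncation of $\CN$, then $[\Tot F]\loc=0$.
\end{enumerate}
\end{lemma}

\subsection{Spin curves}
Let $C\to B$ be a family of twisted curves of genus $g$, and $\Lambda$ a line bundle of even degree on $C$. A \emph{spin structure} is a square root $S$ of $\omega_C\otimes\Lambda^{-1}$. It lives on a twisted curve obtained from $C$ by increasing the indices of the nodes as little as possible.

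Spin structures form a stack $\pi\colon\Spin(C/B)\to B$. The map $\pi$ is proper, quasi-finite and flat of degree $2^{2g-1}$, and it commutes with base change \cite{AJ,Chiodo}. Indeed, over a versal base it is locally given by extracting square roots of smoothing parameters, modulo a finite group. Consequently, if $B$ is connected and $\chi$ is a locally constant function on $\Spin(C/B)$, then
\begin{equation}\label{eq:count}
\pi_*(\chi\,\pi^*a)=\tfrac12\sum\nolimits_S\chi(S)\cdot a,\qquad a\in A_*(B).
\end{equation}
Here $S$ runs over the $2^{2g}$ spin structures on a smoothing $\Sigma$ of one fibre, and $\chi$ is evaluated on their limits. These spin structures form a torsor under $H^1(\Sigma,\BZ/2)$.

Suppose that the square of a line bundle is $\omega_C$ at a node. The bundle is \emph{Ramond} at that node if the stabilizer acts trivially on it, and \emph{Neveu--Schwarz} (NS) otherwise. To \emph{reglue} $S$ at a node is to multiply its gluing map by $-1$. This is an involution of the stack of spin curves with a chosen node, and it does not change $S$ on the normalization.

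\begin{lemma}\label{lem:parity}
Let $\mathcal E$ be a vector bundle on a twisted curve $C$ with a nondegenerate symmetric form valued in $\omega_C$.
\begin{enumerate}
\item The parity of $h^0(\mathcal E)$ is constant in families.
\item Change the gluing at a node by an isometry commuting with the stabilizer. The parity changes if and only if the isometry has determinant $-1$ on the invariant part of the fibre. This also holds if $\mathcal E$ is given only on a partial normalization of $C$, with isometries between the invariant parts of the fibres.
\item If $C$ is smooth, $\mathcal E$ has rank $2m$ and $\mathfrak d=\det\mathcal E\otimes\omega_C^{-m}$, then $h^0(\mathcal E\otimes\eta)\equiv h^0(\mathcal E)+\eta\cdot\mathfrak d\pmod 2$ for all $\eta\in H^1(C,\BZ/2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is Mumford's theorem \cite{Mum}; it follows from the self-duality of $\RG(\mathcal E)$.

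For (2), let $H$ be the invariant part of the fibre. By the residue theorem and Serre duality, the sections on the normalization of the node span a maximal isotropic subspace of $H\oplus H$ for the difference of the two forms. Up to a constant, $h^0(\mathcal E)$ is the dimension of its intersection with the graph of the gluing map. Two such graphs lie in the same family of maximal isotropic subspaces if and only if the gluing maps have the same determinant.

For (3), write $\mathcal E=\kappa\otimes E$ with $\kappa$ a theta characteristic. Serre's formula \cite{Serre} reads
\begin{equation}\label{eq:serre}
h^0(\kappa\otimes E)\equiv h^0(\kappa)+h^0(\kappa\otimes\det E)+w_2(E)\pmod2 .
\end{equation}
Now use that $\eta\mapsto h^0(\kappa\otimes\eta)+h^0(\kappa)$ is a quadratic refinement of the intersection form \cite{Mum}.
\end{proof}

We also need Grothendieck--Riemann--Roch for twisted curves \cite{Chiodo,Tseng,JPPZ}. Let $\mathrm{pr}\colon C\to B$ be a family of twisted curves and $A$ a line bundle on $C$. Let $j$ be the map to $B$ from the stack of nodes with a chosen branch, and let $a\in[0,1)$ be the age of $A$ on that branch. Then
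\begin{equation}\label{eq:GRR}
\ch\RG(A)=\mathrm{pr}_*\Bigl(e^{c_1(A)}\sum_{i\geqslant0}\frac{B_i(0)}{i!}\,c_1(\omega)^i\Bigr)+j_*\Bigl(e^{c_1(A)}\sum_{i\geqslant2}\frac{B_i(a)}{i!}\,\Psi_i\Bigr).
\end{equation}
Here $B_i$ is the Bernoulli polynomial, and $\Psi_i$ is a homogeneous polynomial of degree $i-2$ in the two cotangent classes which does not depend on $A$. The formula is universal, so it also holds equivariantly.

\section{The virtual class of stable supermaps}\label{sec:class}

\subsection{Spin maps with fields}
Let $X$ be an orbifold, $V$ a vector bundle, $\Lambda$ a line bundle and $q\colon\Sym^2V\to\Lambda$ a quadratic form. We call $q$ \emph{admissible} if it defines a smooth hypersurface in $\BP(V)$. Equivalently, $v\mapsto q(v,v)$ has no critical point on $\Tot(V)$ outside the zero section.

Fix $g,n,\beta$ with $\Lambda\cdot\beta$ even. Let $M=\Mbar(X,\beta)$, with its derived structure as an open substack of a mapping stack. Put
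\[
M^{1/2}=\Spin(C/M),\qquad M^V=\Tot\RG(S\otimes V)\longrightarrow M^{1/2}.
\]
The map $\pi\colon M^{1/2}\to M$ is a base change of a flat map of smooth stacks, so $[M^{1/2}]\vir=\pi^*[M]\vir$. A point of $M^V$ is a spin map together with a \emph{field} $\rho\in H^0(C,S\otimes V)$. Composing $\rho\mapsto q(\rho,\rho)$ with the trace $\RG(\omega_C)\to\OO[-1]$ gives a potential $w$ on $M^V$.

\begin{prop}\label{prop:loc}
If $q$ is admissible, then $M^V(w)$ is the zero section $M^{1/2}$. The class $[M^V]\loc\in A_*(M^{1/2})$ is independent of the admissible form and invariant under deformations of $(X,\Lambda,V,q)$.
\end{prop}

\begin{proof}
Relative to the smooth stack of twisted curves, $M^V$ is open in the derived stack of sections of a smooth fibration $\mathcal Y\to C$. The fibres are $\mu_2$-gerbes over a twist of $\Tot(V)$, and $q$ defines a map $W\colon\mathcal Y\to\Tot(\omega_C)$. On the relative obstruction space $H^1(C,\rho^*T_{\mathcal Y/C})$, the cosection is induced by $dW\colon\rho^*T_{\mathcal Y/C}\to\omega_C$. By Serre duality it vanishes if and only if $dW$ vanishes along $\rho$. By admissibility this means that $\rho=0$.

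Deformation invariance is Fact \ref{fact:KL}(1). The admissible forms are an open subset $U$ of a vector space, and every class on $M^{1/2}\times U$ is pulled back from $M^{1/2}$. Hence the class does not depend on $q$.
\end{proof}

\subsection{The bosonic reduction}
Now let $X$ be the bosonic reduction of $\bY$, and take $V=\CF^\vee$ and $\Lambda=\OO$.

\begin{prop}\label{prop:bos}
The bosonic reduction of the derived enhancement of $\bM$ constructed in \cite[\S6]{BHPR} is $M^V$.
\end{prop}

\begin{proof}
For the classical truncations this is the description in \cite{BHR}. Over a purely even derived base, a prestable SUSY curve is the trivial square-zero extension of a nodal curve $\underline C$ by $\Pi\underline S$, where $\underline S$ is a generalized spin structure \cite{FKP}. By \cite{AJ}, $\underline S$ is the pushforward of a unique spin structure $S$ on a twisted curve.

A map from this extension to $\bY$ consists of a map $f\colon\underline C\to\bY$ and an even derivation $f^*\Omega_{\bY}\to\Pi\underline S$. Since $\underline C$ is even and $\bY$ is smooth, $f$ factors through $X$ and $f^*\Omega_{\bY}=f^*\Omega_X\oplus\Pi f^*\CF$. So the derivations are parametrized by $\Tot\RG(\underline S\otimes V)=\Tot\RG(S\otimes V)$. Stability only depends on the underlying map $f$.
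\end{proof}

Propositions \ref{prop:loc} and \ref{prop:bos} prove Theorem \ref{thm:A}.

\section{Smooth discriminants}\label{sec:smooth}

\subsection{Statement}\label{sec:statement}
Let $X,\Lambda,V,q$ be as in Section \ref{sec:class}. Let $V_0$ be a second vector bundle, possibly zero, with a \emph{nondegenerate} $\Lambda$-valued form, and suppose that $V\oplus V_0$ has even rank $2m$. The bundle $V_0$ carries no fields and only provides a sign. Put
\[
L=\det(V\oplus V_0)^\vee\otimes\Lambda^m,\qquad k=L\cdot\beta,
\]
and let $\delta\in H^0(L^2)$ be the determinant of the form on $V\oplus V_0$.

Assume that $\Delta=\{\delta=0\}$ is a smooth divisor. Then \'etale locally $q$ is diagonal with entries $1,\dots,1,\delta$. In particular $q$ is admissible.

Let $\nu\colon Z=\{y^2=\delta\}\to X$ be the double cover. On $Z$, enlarge $\nu^*(V\oplus V_0)$ by dividing the degenerate basis vector by $y$. This gives a bundle $\widetilde V$ with a nondegenerate form and trivial discriminant. For a map $f\colon C\to Z$ put
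\[
\eps(f)=(-1)^{h^0(C,\,S\otimes f^*\widetilde V)}.
\]
Orthogonal bundles on curves are unobstructed, so we can smooth $(C,f^*\widetilde V)$. Lemma \ref{lem:parity} then shows that $\eps$ is independent of $S$ and locally constant. By \eqref{eq:serre}, it depends only on the topological type of $f^*\widetilde V$. So if $Z$ is a variety, $\eps$ depends only on $f_*[C]\in H_2(Z,\BZ)$. If moreover $\Lambda=\OO$, it equals $(-1)^{w_2(\widetilde V)\cdot f_*[C]}$.

Let $M^Z$ be the stack of stable maps to $Z$ in all classes above $\beta$. We also write $\nu$ for the finite map $M^Z\to M$.

\begin{theorem}\label{thm:main}
In $A_*(M)$ we have
\[
\pi_*\bigl((-1)^{h^0(S\otimes V_0)}[M^V]\loc\bigr)=(-1)^k\,4^{\,g-1-k}\;\nu_*\bigl(\eps\,[M^Z]\vir\bigr).
\]
\end{theorem}

The first identity of Theorem \ref{thm:B} is the case $V_0=0$ for $s$ even, and $V_0=\OO$ for $s$ odd.

\subsection{The degeneration}\label{sec:deg}
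Let $\CW$ be the weighted blow-up of $X\times\BA^1$ along $\Delta\times0$ given by
\[
\CW=\bigl[\{(x,\delta',t',e):\ \delta'\in L^2_x,\ \ \delta(x)=e^2\delta',\ \ (\delta',t')\neq0\}\big/\mathbb G_m\bigr],
\]
where $\delta',t',e$ have weights $2,1,-1$. It is smooth, and it maps to $\BA^1$ by $t=et'$. The fibres over $t\neq0$ are copies of $X$. The fibre over $0$ is the transverse union of $X_0=\{t'=0\}$ and of $P=\{e=0\}$, which is a bundle of weighted projective lines over $\Delta$. Let $T$ act by scaling $t'$. Its fixed locus consists of $X_0$ and of the section $\Delta_0=\{e=\delta'=0\}$ of $P$.

Let $\CV\subset V(P)$ be the sheaf of sections whose polar part lies in the kernel of $q$. In the local form above, the degenerate basis vector is divided by $e$. So $q$ extends to an invariant form on $\CV$ with diagonal entries $1,\dots,1,\delta'$. The pair $(L,\delta)$ is replaced by $(\CL,\delta')$, where $\CL=L(-P)$. The divisor $\{\delta'=0\}$ is disjoint from $X_0$ and meets $P$ in $\Delta_0$.

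There is an orthogonal decomposition
\begin{equation}\label{eq:UK}
\CV|_P=U\oplus K .
\end{equation}
Here $U=V|_\Delta/\ker q$ is nondegenerate and $K$ is a line bundle. The bundles $\Lambda$, $U$ and $K\otimes\CL$ are pulled back from $\Delta$, with weight zero. The bundle $\CL$ has weight zero along $X_0$, nonzero weight along $\Delta_0$, and positive degree on the fibres of $P$.

Let $\CM\to\BA^1$ be the Abramovich--Fantechi stack of stable maps of type $(g,n,\beta)$ to expansions of the fibres of $\CW$ \cite[\S3]{AF}. An expansion inserts a chain of $\BP^1$-bundles between $X_0$ and $P$ and twists the double loci. The maps are transversal: the preimage of the double loci is a set of nodes. The stack $\CM$ is proper over $\BA^1$, its fibre over $1$ is $M$, and it is an open quasi-smooth substack of a derived mapping stack. The torus acts on it.

Define $\CM^{1/2}$ and $\CM^V$ over $\CM$ as before, using $\CV$. The proof of Proposition \ref{prop:loc} applies, because the generic point of every component of $C$ maps to the smooth locus of the expansion. So $[\CM^V]\loc$ is a class on $\CM^{1/2}$.

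Let $\nu\colon\CM^Z\to\CM$ parametrize the square roots $y\in H^0(C,\CL)$ of $\delta'$. This map is finite. The stack $\CM^Z$ is quasi-smooth, since it parametrizes transversal maps to the expansions of the smooth double cover $\{y^2=\delta'\}$. The sign $\eps$ is defined on it as in \S\ref{sec:statement}. Consider
\[
\xi=\pi_*\bigl((-1)^{h^0(S\otimes V_0)}[\CM^V]\loc\bigr)-(-1)^k4^{\,g-1-k}\,\nu_*\bigl(\eps\,[\CM^Z]\vir\bigr)\in A^T_*(\CM).
\]

\begin{prop}\label{prop:torsion}
The class $\xi$ vanishes after inverting $\lambda$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:main}, assuming Proposition \ref{prop:torsion}]
Projection to $X$ and stabilization give a proper equivariant map $\CM\to M\times\BA^1$, where $T$ acts trivially on $M$. The group $A_*^T(M\times\BA^1)\cong A_*(M)[\lambda]$ has no $\lambda$-torsion. So the pushforward of $\xi$ is zero. Forget the action and restrict to $t=1$, using Fact \ref{fact:KL}(1).
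\end{proof}

We prove Proposition \ref{prop:torsion} one fixed component at a time.

\subsection{The fixed loci}\label{sec:fixed}
Let $B$ be a connected component of $\CM^T$, and let $\gamma_B=[B]\vir/e(N_B)$ be its contribution to $[\CM]\vir$. We shall not need to know $\gamma_B$.

Over $B$ the torus acts on the universal curve. Write $C=C_1\cup C_2$, where $C_2$ is the part that maps to $P$. Either part may be empty or disconnected. They meet in a set of nodes $\bp$. The structure of the two parts is standard; compare \cite[\S3]{GV}.
\begin{itemize}
\item[$\circ$] The torus acts trivially on $C_1$. Indeed, $X_0$ is fixed. A level of the chain on which $T$ acted nontrivially would contain only unmarked totally ramified covers of fibres, contradicting stability. Along $C_1$ the form is nondegenerate, and $\Lambda$ and $\CV$ have weight zero.
\item[$\circ$] The curve $C_2$ is the union of a curve $C_0$, which maps to $\Delta_0$ and is pointwise fixed, and of rational curves covering fibres of $P$. We call the latter \emph{edges}. An edge has one end in $\bp$ and the other over $\Delta_0$, and it has no other special points.
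\end{itemize}

\begin{lemma}\label{lem:edge}
Let $A$ be an equivariant line bundle on $C_2$. Suppose that $A$ has weight zero at $\bp$, negative degree on the edges, and nonzero weight on $C_0$ and at the nodes of $C_2$. Then $\RG(C_2,A)$ has no part of weight zero.
\end{lemma}

\begin{proof}
By the normalization sequence it suffices to treat one edge. There $H^0$ vanishes for degree reasons. An invariant section on the open orbit extends over the end in $\bp$, where the weight is zero. So the \v Cech complex has no invariant $H^1$.
\end{proof}

The bundle $\omega_C$ has weight zero at nodes and on $C_0$, and degree at most zero on the edges. So the lemma applies to $S\otimes K$ and to $\omega_C\otimes\CL^{-i}$ for $i>0$. By Serre duality, $\RG(C_2,\CL^i(-\bp))$ has no part of weight zero either. Put
\[
\mathbf e=\frac{e\bigl(\RG(C_2,\CL^2(-\bp))\bigr)}{e\bigl(\RG(C_2,\CL(-\bp))\bigr)} .
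\]

\begin{prop}\label{prop:Z}
The contribution of $B$ to $\nu_*(\eps[\CM^Z]\vir)$ is $\bigl(\sum_y\eps(y)\bigr)\,\mathbf e\cap\gamma_B$. The sum is over the square roots $y$ of $\delta'$ on a fibre of $C$, and these correspond bijectively to the square roots on $C_1$.
\end{prop}

\begin{proof}
The relative tangent complex of $\nu$ is $\RG(C,[\CL\xrightarrow{2y}\CL^2])$. Since $y$ is invertible along $C_1$, it equals $\RG(C_2,[\CL(-\bp)\to\CL^2(-\bp)])$, which has no part of weight zero. So the fixed locus of $\CM^Z$ is finite \'etale over $B$, and the formula follows by localization.

For the last claim, a square root vanishes on $C_0$. On an edge, $\delta'$ vanishes only at the end over $\Delta_0$, so a square root at the end in $\bp$ extends uniquely to the edge.
\end{proof}

For the other side, let $\CU\subset S\otimes\CV$ be the kernel of the projection onto $(S\otimes K)|_{C_2}$ given by \eqref{eq:UK}. Put $F=\RG(C,\CU)$. Define a function on $\pi^{-1}(B)$ by
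\[
\chi(S)=\begin{cases}(-1)^{h^0(F)+h^0(S\otimes V_0)}&\text{if $S\otimes K$ is NS at all nodes in $\bp$,}\\0&\text{otherwise.}\end{cases}
\]

\begin{prop}\label{prop:V}
The function $\chi$ is locally constant, and the contribution of $B$ to the first term of $\xi$ is
\begin{equation}\label{eq:Vside}
\pi_*\Bigl(\chi\cdot e\bigl(\RG(C_2,S\otimes K)\bigr)^{-1}\cap\pi^*\gamma_B\Bigr).
\end{equation}
\end{prop}

\begin{proof}
We first show that $F$ has weight zero. By the normalization sequence, only the edges need an argument. On an edge, $S$ has degree at most zero and $U$ is trivial on a finite cover. So a section of $S\otimes U$ is determined by its value at the end in $\bp$, where the weight is zero. Moreover $H^1$ is dual to the space of sections vanishing at the nodes, which is zero.

By Lemma \ref{lem:edge}, $\RG(C_2,S\otimes K)$ is therefore the moving part of $\RG(S\otimes\CV)$, and $F$ is the fixed part. So the fixed locus of $\CM^V$ is $\Tot(F)$ over the fixed locus of $\CM^{1/2}$.

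Near $p\in\bp$, the sheaf $\CU$ is an orthogonal sum of two sheaves. One is a self-dual bundle on $C$ that extends $S\otimes U$. The other consists of the sections vanishing at $p$ of a self-dual line bundle on $C_1$ with fibre $(S\otimes K)_p$. Hence $\Cone(F\to F^\vee[-1])$ is the sum of the invariant parts of the fibres $(S\otimes K)_p$. It has one summand for each $p$ at which $S\otimes K$ is Ramond, and this summand is a line bundle with trivial square. Lemma \ref{lem:kn} now gives the factor $\chi$.

Finally, $[\CM^{1/2}]\vir=\pi^*[\CM]\vir$, and the expression of a class in terms of the fixed locus is unique. So the contribution of $\pi^{-1}(B)$ to $[\CM^{1/2}]\vir$ is $\pi^*\gamma_B$. Apply Fact \ref{fact:KL}(3).
\end{proof}

\subsection{The sum over spin structures}
From now on we add $V_0$ to $\CV$ and to $U$, and change $F$ accordingly. Then $U$ has odd rank $2m-1$, and $\chi=(-1)^{h^0(F)}$ wherever $\chi\neq0$. On $C_2$ put
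\[
\theta=S\otimes K\otimes\CL\cong\det(S\otimes U)^{-1}\otimes\omega_C^m,\qquad\text{so that}\quad\theta^2\cong\omega_C|_{C_2}.
\]
An odd-dimensional orthogonal representation of a cyclic group has an odd-dimensional invariant part if and only if its determinant is trivial. So Lemma \ref{lem:parity}(2) gives the following rule.
\begin{equation}\label{eq:flip}
\text{Regluing $S$ at a node on $C_2$ where $\theta$ is Ramond changes $\chi$ to $-\chi$.}
\end{equation}
This includes the nodes in $\bp$.

Suppose first that the stabilizer of some $p\in\bp$ acts nontrivially on $\CL$. Then $\delta'$ has no square root, so the contribution in Proposition \ref{prop:Z} is zero. Wherever $\chi\neq0$, the bundle $\theta$ is Ramond at $p$. Pass to a finite \'etale cover of $B$ on which $p$ is labelled. Regluing at $p$ preserves $S|_{C_2}$ and $\pi^*\gamma_B$, and it changes the sign of $\chi$. So \eqref{eq:Vside} is zero as well.

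We now assume that the stabilizers of $\bp$ act trivially on $\CL$. Call $S$ \emph{good} if $\theta$ is NS at all nodes in $\bp$. This is equivalent to $\chi(S)\neq0$. For good $S$ we push $\theta$ forward to the curve obtained from $C_2$ by forgetting the twisting at $\bp$. It becomes a theta characteristic there, and the cohomology groups we use do not change. The bundle $\CL$ has degree $k$ on $C_2$, and $S\otimes K=\theta\otimes\CL^{-1}$. So Serre duality gives
\begin{equation}\label{eq:dual}
e\bigl(\RG(C_2,S\otimes K)\bigr)^{-1}=(-1)^k\,e\bigl(\RG(C_2,\theta\otimes\CL)\bigr).
\end{equation}

For $i=1,2$, let $c_i$ be the number of connected components of $C_i$ and $g_i$ the sum of their arithmetic genera. Let $\Gamma$ be the graph whose vertices are these components and whose edges are the nodes in $\bp$. Its first Betti number is $h=|\bp|-c_1-c_2+1$, and $g=g_1+g_2+h$.

\begin{lemma}\label{lem:dup}
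We have
\[
\pi_*\Bigl(\chi\cdot e\bigl(\RG(C_2,\theta\otimes\CL)\bigr)\cap\pi^*\gamma_B\Bigr)=2^{-(2k+c_2-g_2-|\bp|)}\;\mathbf e\cap\pi_*(\chi\,\pi^*\gamma_B).
\]
\end{lemma}

\begin{proof}
We work on the good components. Consider the equivariant classes
\[
\mathrm{err}_l=\ch_l\RG(\theta\otimes\CL)+\ch_l\RG(\CL(-\bp))-2^{-l}\ch_l\RG(\CL^2(-\bp))
\]
on $C_2$. The twists by $\bp$ only affect the ranks, and their effect cancels. Apply \eqref{eq:GRR} to $\theta\otimes\CL$, $\CL$ and $\CL^2$, and use the duplication formula
\[
B_i(x)+B_i(x+\tfrac12)=2^{1-i}B_i(2x).
\]
The first terms of \eqref{eq:GRR} cancel, since $c_1(\theta)=c_1(\omega)/2$. At a node, $c_1(\theta)$ restricts to zero. If $\theta$ is NS there, the three ages are $\{a+\frac12\}$, $a$ and $\{2a\}$, so the node terms cancel too. Only the nodes where $\theta$ is Ramond remain.

If an edge has a node at both ends, $\theta$ has degree zero on it. Since $\theta$ is NS at one end, it is NS at the other. So all Ramond nodes lie inside $C_0$, where the cotangent lines have weight zero and $\CL$ has a fixed weight $\mu\neq0$. Let $j$ now denote the map from the stack of these Ramond nodes. We obtain
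\[
\sum\nolimits_l\mathrm{err}_l=e^{\mu\lambda}\,j_*\alpha,
\]
where $\alpha$ is a nonequivariant class that depends only on the curve and on $\CL$.

The equivariant Chern character of a complex determines the Chern characters of its weight spaces, and hence its Euler class. Multiplying $\ch_l$ by $2^{-l}$ for all $l$ multiplies the Euler class by $2^{-\mathrm{rank}}$. The complex $\RG(C_2,\CL^2(-\bp))$ has rank $2k+c_2-g_2-|\bp|$. Therefore
\[
e\bigl(\RG(\theta\otimes\CL)\bigr)=2^{-(2k+c_2-g_2-|\bp|)}\;\mathbf e\cdot\exp(u),\qquad u=j_*\alpha',
\]
where $\alpha'$ is a $\mathbb Q[\lambda^{-1}]$-linear combination of the homogeneous parts of $\alpha$.

It remains to show that $\exp(u)-1=j_*\bigl(\alpha'\,j^*\tfrac{\exp(u)-1}{u}\bigr)$ contributes zero. Regluing at the chosen node is an involution of the source of $j$ over $B$. It preserves $\alpha'$. It preserves $j^*u$, because it preserves the K-theory class of $\RG(\theta\otimes\CL)$ by the normalization sequence. It also preserves $j^!\pi^*\gamma_B$. Indeed, $S$ needs no extra twisting at a node where $\theta$ is Ramond, so this class is a flat pullback from the stack of nodes over $B$. By \eqref{eq:flip} the involution changes the sign of $\chi$. So the pushforward to $B$ vanishes.
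\end{proof}

\begin{lemma}\label{lem:sum}
We have $\pi_*(\chi\,\pi^*\gamma_B)=2^{\,2g_1+g_2+h-1-c_1}\bigl(\sum_y\eps(y)\bigr)\,\gamma_B$.
\end{lemma}

\begin{proof}
We use \eqref{eq:count} at a point of $B$. Choose a square root $\tau_p$ of $\delta'$ at each $p\in\bp$. Glue $\CV|_{C_1}$ to $U\oplus(K\otimes\CL)$ on $C_2$, using $\tau_p$ on the last summand. The result is a nondegenerate bundle $V_\tau$ on $C$. Its discriminant $\mathfrak d$ is trivial on $C_2$. On $C_1$ it is the torsor of square roots of $\delta'$. If $S$ is good, then $\theta$ has no invariants at $\bp$, so $\RG(S\otimes V_\tau)=F\oplus\RG(C_2,\theta)$. Hence
\begin{equation}\label{eq:chi}
\chi(S)=(-1)^{h^0(S\otimes V_\tau)+h^0(C_2,\theta)}.
\end{equation}

Both exponents are invariant modulo $2$ under deformation. Deforming the bundles along with the curve, we may therefore assume that $C_1$ and $C_2$ are smooth. Let $\Sigma$ be a smoothing of the remaining nodes. The spin structures on $\Sigma$ with good limit form either the empty set or a torsor under the group $G\subset H^1(\Sigma,\BZ/2)$ of classes that vanish on the vanishing cycles. This group fits into an exact sequence
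\[
0\to H^1(\Gamma,\BZ/2)\to G\to H^1(C_1,\BZ/2)\oplus H^1(C_2,\BZ/2)\to0,
\]
where we use coarse curves. There are three cases.

\emph{Case 1: $\delta'$ has no square root on $C_1$.} Then $\mathfrak d\in G$ is nontrivial on $C_1$. So some $\eta\in G$ is trivial on $C_2$ and satisfies $\eta\cdot\mathfrak d=1$. By Lemma \ref{lem:parity}(3), twisting by $\eta$ changes the sign of \eqref{eq:chi}. Both sides of the lemma vanish.

In the other two cases there are $2^{c_1}$ square roots $y$. For $\tau=y|_\bp$, the bundle $V_\tau$ is the pullback of $\widetilde V$ by the corresponding lift. So $(-1)^{h^0(S\otimes V_\tau)}=\eps(y)$ for every $S$.

\emph{Case 2: a square root exists, and so does a good $S$.} By \eqref{eq:chi}, $\eps(y)$ does not depend on $y$. The sum of $(-1)^{h^0(\theta)}$ over the theta characteristics of $C_2$ is $2^{g_2}$. Hence
\[
\tfrac12\sum\nolimits_S\chi(S)=2^{\,2g_1+h+g_2-1}\,\eps(y),
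\]
which is the claim.

\emph{Case 3: a square root exists, but no good $S$ does.} The left-hand side is zero. Choose any $S$, and let $\bp'\subset\bp$ be the set where $\theta$ is Ramond. For degree reasons, each component of $C_2$ contains an even number of points of $\bp'$. If the same were true for $C_1$, then $\bp'$ would be a cycle in $\Gamma$ modulo $2$, and a twist of $S$ would be good. So some component of $C_1$ contains an odd number of points of $\bp'$. Changing the sign of $y$ on that component reglues the summand $\theta$ of $S\otimes V_\tau$ at all its nodes. By Lemma \ref{lem:parity}(2), this changes the sign of $\eps(y)$. So $\sum_y\eps(y)=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:torsion}]
By \eqref{eq:dual} and Lemmas \ref{lem:dup} and \ref{lem:sum}, the class \eqref{eq:Vside} is $(-1)^k2^b$ times the class in Proposition \ref{prop:Z}, where
\[
b=(2g_1+g_2+h-1-c_1)-(2k+c_2-g_2-|\bp|)=2(g_1+g_2+h)-2-2k=2(g-1-k).
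\]
So $B$ contributes zero to $\xi$.
\end{proof}

\subsection{Two complements}
The first one completes the proof of Theorem \ref{thm:B}.

\begin{corollary}\label{cor:root}
The second identity of Theorem \ref{thm:B} holds.
\end{corollary}

\begin{proof}
Choose $a\in\{0,1\}$ with $s+a$ odd. Apply Theorem \ref{thm:main} to $X'=X\times B\mu_2$ with $V_0=\OO^a\oplus\sigma$, where $\sigma$ is the sign character. The double cover is $[Z/\mu_2]=\sqrt{X/\Delta}$.

A spin map to $X'$ is a spin map to $X$ together with a second theta characteristic $S\otimes\sigma$. So the localized class for $X'$ is the flat pullback of that for $X$, by Fact \ref{fact:KL}(1). By \eqref{eq:count}, summing $(-1)^{h^0(S\otimes\sigma)}$ over the second theta characteristic gives the factor $2^{g-1}$. Pushing forward to $M$, the left-hand side of Theorem \ref{thm:main} becomes $2^{g-1}([\bM]^++(-1)^a[\bM]^-)$. Divide by $2^{g-1}$.
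\end{proof}

For $s=1$ the bundle $\widetilde V$ is $\OO^2$ in the first identity and $\sigma^{\oplus2}$ in the second, so both signs are trivial. The second complement is needed in Section \ref{sec:nodal}.

\begin{prop}\label{prop:rel}
Let $E\subset X$ be a smooth divisor transverse to $\Delta$. Theorem \ref{thm:main} remains true if $M$ is replaced by the stack $M_E$ of relative stable maps to $(X,E)$ without contact points \cite{AF}, and $M^Z$ by the corresponding stack for $(Z,\nu^{-1}E)$.
\end{prop}

\begin{proof}
Let $\CX\to\mathfrak T$ be the universal twisted expansion of $(X,E)$. Replace the targets of \S\ref{sec:deg} by their fibre products with $\CX$ over $X$. Let $\CM$ be the derived stack of maps $f$ from twisted curves $C$ to these targets that satisfy two open conditions. The first is the condition of \S\ref{sec:deg}, for a fixed fibre of $\CX$. The second is that the stabilization $C'$ of the projection to $\CX$ belongs to $M_E$. The fibre of $\CM$ over $1$ is $M_E$. We check the properties used in the proof of Theorem \ref{thm:main}.

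\emph{Properness.} Locally on $\mathfrak T$, the family $\CX$ embeds into $X\times\Pi$ for a weighted projective stack $\Pi$. So $\CM\to M_E\times\BA^1$ is locally a base change of the corresponding map for the orbifold $X\times\Pi$. It is therefore proper. Since $T$ acts trivially on $M_E$, the fixed curves are as in \S\ref{sec:fixed}.

\emph{Quasi-smoothness.} The only possible $H^2$ of the tangent complex is $H^1(C,f^*\mathcal T^1)$, where $\mathcal T^1$ is the sheaf of local deformations of the target. It has one summand for each of the two expansions. The summand for $\CW$ pulls back to a sheaf with finite support. The summand for $\CX$ pulls back from a quotient of $\OO_{C'}$ with finite support, and the fibres of $C\to C'$ are points or rational trees. So $H^1$ vanishes. The same argument applies to $\CM^Z$.

\emph{The cosection.} By transversality, the target is locally a product near $\{\delta'=0\}$, with $\delta'$ as the coordinate on one factor. So the proof of Proposition \ref{prop:loc} applies even to components of $C$ that lie in the singular locus of $\CX$.

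The rest of the proof is unchanged.
\end{proof}

\section{Nodal discriminants on threefolds}\label{sec:nodal}

\subsection{Statement}
Let $X$ be a smooth projective threefold, let $V$ have rank $2m$, and take $V_0=0$. We call $q$ \emph{nodal} if $\Delta$ is smooth outside finitely many points $x_j$, near which \'etale locally
\begin{equation}\label{eq:nodal}
q=az_1^2+2bz_1z_2+cz_2^2+\sum_{i=1}^{m-1}u_iv_i .
\end{equation}
Here $a,b,c$ are coordinates on $X$, and $z_i,u_i,v_i$ are coordinates on $V$. A nodal form is admissible. If $\Sym^2V^\vee\otimes\Lambda$ is globally generated, a general form is nodal.

Let $W$ be the blow-up of $X\times\BA^1$ at the points $(x_j,0)$. Its special fibre is $\widetilde X\cup_EP$, where $\widetilde X$ is the blow-up of $X$ at the $x_j$, $E$ is its exceptional divisor, and $P$ is a union of copies of $\BP^3$. The torus $T$ acts through $\BA^1$. It fixes $\widetilde X$ and one further point $o_j$ in each $\BP^3$.

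Let $I_j\subset V_{x_j}$ be the isotropic subspace $\{v_1=\dots=v_{m-1}=0\}$. Let $\CV$ be the sheaf of sections of $V$ on $W$ whose restriction to the $j$-th $\BP^3$ lies in $I_j$. Then $q$ maps $\Sym^2\CV$ to $\Lambda(-P)$. The new form is obtained from \eqref{eq:nodal} by dividing $a,b,c$ and the $v_i$ by a local equation of $P$. The bundle $L$ is replaced by $L(-P)$. On the $j$-th $\BP^3$ there is an exact sequence
\begin{equation}\label{eq:J}
0\to J\to\CV|_{\BP^3}\to I_j\otimes\OO\to0,\qquad J=(V_{x_j}/I_j)\otimes\OO(1),
\end{equation}
and $J$ is isotropic.

On $\widetilde X$, the discriminant of the new form is the proper transform of $\Delta$. It is smooth and transverse to $E$. The associated double cover is the blow-up $\widetilde Z$ of the nodes of $Z$, with exceptional divisor $Q$ above $E$. So \S\ref{sec:statement} defines a sign $\eps(\beta')$ for curve classes $\beta'$ on $\widetilde Z$ of even degree with respect to $\Lambda(-E)$. Put $\vd=n-(K_X+L)\cdot\beta$.

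\begin{theorem}\label{thm:nodal}
Let $q$ be nodal, let $\beta\neq0$ with $\Lambda\cdot\beta$ even, and let $\gamma_i\in A^{>0}(X)$ have total codimension $\vd$. Then
\[
\int_{[M^V]\loc}\prod_i\ev_i^*\gamma_i=(-1)^k\,4^{\,g-1-k}\sum_{\beta'}\eps(\beta')\,\langle\gamma_1,\dots,\gamma_n\rangle^{\widetilde Z}_{g,\beta'},
\]
where $\beta'\in H_2(\widetilde Z,\BZ)$ runs over the classes above $\beta$ with degree zero on every component of $Q$.
\end{theorem}

\subsection{Proof of Theorem \ref{thm:nodal}}
Form $\CM$, $\CM^{1/2}$ and $\CM^V$ as in \S\ref{sec:deg}, using $W$, $\CV$ and $\Lambda(-P)$. The form is admissible on $\widetilde X$, on $E$ and on $P$. So $[\CM^V]\loc$ is a class on $\CM^{1/2}$, which is proper over $\BA^1$.

Cap this class with $\gamma=\prod_i\ev_i^*\gamma_i$ and push it forward to $A^T_*(\BA^1)$. The result is $[\BA^1]$ times the left-hand side of the theorem. We compute it by localization. The fixed curves are $C=C_1\cup C_2$ as in \S\ref{sec:fixed}. Now $C_0$ is contracted to the points $o_j$, and the edges cover lines through these points.

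\emph{Step 1: components with $C_2\neq\emptyset$ contribute zero.} Since $\beta\neq0$, the curve $C_1$ is nonempty, so $\bp\neq\emptyset$. The classes $\gamma_i$ vanish on $P$, so we may assume that all markings lie on $C_1$. Let $d\geqslant|\bp|$ be the total degree of the edges. It is also the degree of $E$ on $C_1$.

We have $S^2\cong\omega_C\otimes\OO(-1)$ on $C_2$, so Lemma \ref{lem:edge} applies to $S$. Thus $\RG(C_2,S)$ has no part of weight zero. By Serre duality, neither does $\RG(C_2,S\otimes J(-\bp))$. By \eqref{eq:J}, the fixed part of $\RG(S\otimes\CV)$ is therefore $\RG(C_1,\CU)$, where $\CU\subset(S\otimes\CV)|_{C_1}$ consists of the sections whose values at $\bp$ lie in $S\otimes J$. Since $J$ is isotropic, the potential on the fixed part is also defined on $C_1$ alone.

Let $\CN_1$ be the derived stack of possibly disconnected relative stable spin maps to $(\widetilde X,E)$, with twisted contact points $\bp$. Forgetting $C_2$ defines a smooth map from our fixed component of $\CM^{1/2}$ to $\CN_1$; compare \cite[\S3]{GV}. Indeed, the edges are determined by $C_1$ up to finite choices. The curves $C_0$ vary freely, and their obstruction spaces $H^1(\OO)\otimes T_{o_j}P$ have nonzero weight.

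By Fact \ref{fact:KL}(1), the localized class of the fixed locus is thus pulled back from $\CP_1=\Tot\RG(C_1,\CU)$ over $\CN_1$. So is $\gamma$. Since $K_{\widetilde X}+E=K_X+3E$, the stack $\CN_1$ has virtual dimension
\[
-K_X\cdot\beta-3d+n+|\bp| .
\]
Suppose that $S$ is Ramond at $l$ points of $\bp$. Riemann--Roch shows that $\RG(C_1,S\otimes\CV)$ has rank $-(k-d)+ml$. Each Ramond point imposes $m+1$ conditions, so $\RG(C_1,\CU)$ has rank $d-k-l$. Hence the virtual dimension of $\CP_1$ is at most $\vd+|\bp|-2d<\vd$. It follows that $\gamma\cap[\CP_1]\loc=0$.

\emph{Step 2: the remaining components.} The locus where $C_2=\emptyset$ is the stack of spin maps with fields over the stack $M_E$ of relative stable maps to $(\widetilde X,E)$. The curve class is the lift of $\beta$ with degree zero on every component of $E$. This locus has virtual dimension $\vd$. Its normal bundle is the line that smooths the double locus next to $P$, with Euler class $\lambda$ plus a nonequivariant class. Since $\gamma$ has top degree, the nonequivariant class plays no role, and the factor $\lambda^{-1}$ cancels against $[0]=\lambda[\BA^1]$.

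So the left-hand side of the theorem is the integral of $\gamma$ against the localized class over $M_E$. By Proposition \ref{prop:rel}, it equals the right-hand side with the invariants of $\widetilde Z$ replaced by the relative invariants of $(\widetilde Z,Q)$.

\emph{Step 3: the relative and absolute invariants agree.} This is the argument of \cite{LR}. Apply the degeneration formula \cite{AF} to the deformation of $\widetilde Z$ to the normal cone of $Q$. The insertions vanish on the bubble, and the curve cannot lie entirely in the bubble because $\beta\neq0$. The class $K_{\widetilde Z}+Q$ is the pullback of $K_X+L+2E$. So relative maps to $(\widetilde Z,Q)$ with $l\geqslant1$ contact points of total order $d$ have virtual dimension at most $\vd+l-2d<\vd$. Only the term without contact points survives. \qed

\subsection{Examples}
Each of the following examples includes a numerical check of the formulas. The proofs above do not depend on these checks.

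\begin{example}[The octic double solid]
Let $\bY$ have dimension $3|1$, with $X=\BP^3$ and $\CF=\OO(4)$. Then $Z$ is the Calabi--Yau double cover branched along a smooth octic. In every genus and degree $d>0$, Theorem \ref{thm:B} gives
\[
N_{g,d}(Z)=4^{\,4d+1-g}\deg\bigl([\bM]^+-[\bM]^-\bigr).
\]
For $g=0$ and $d=1$, the stack $M^V$ is a $\mu_2$-gerbe over $\mathrm{Gr}(2,4)$. Its obstruction bundle is dual to $\Sym^3\mathcal S^\vee\otimes(\det\mathcal S^\vee)^{1/2}$, where $\mathcal S$ is the tautological bundle. The degree is $461/16$. Multiplying by $4^5$ gives $29504$, the known number of lines on $Z$.
\end{example}

\begin{example}[Intersections of quadrics]
Take $X=\BP^r$, $V=\OO^{2m}$ and $\Lambda=\OO(1)$, with $q$ given by $r+1$ general quadrics in $2m$ variables. Then $M^V$ is the moduli space of the hybrid phase of their intersection \cite{CDHPS,FJR}, with markings in the sector of the unit. Theorem \ref{thm:main} computes its class for $r\leqslant2$, and Theorem \ref{thm:nodal} computes its primary invariants for $r=3$.

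For four quadrics in $\BP^7$, this is Clader's model $X_{2,2,2,2}$ \cite{Clader}, and $Z$ is an octic double solid with $84$ nodes. For every $g$ and every even $d>0$ we obtain
\[
\deg[M^V]\loc=4^{\,g-1-4d}\sum\nolimits_{\beta'}\eps(\beta')\,N_{g,\beta'}(\widetilde Z).
\]
The classes $\beta'$ satisfy $c_1(\widetilde Z)\cdot\beta'=0$. So the numbers $N_{g,\beta'}(\widetilde Z)$ are governed by integer Gopakumar--Vafa invariants \cite{IP}, as \cite{KKSS} expects.

For $g=0$ and $d=2$, the obstruction bundle is a sum of eight copies of the line bundle $H^1(C,S)$. By \eqref{eq:GRR}, the first Chern class of this line bundle is $-\mathsf T/4$, where $\mathsf T$ is the divisor of conics tangent to a plane. Schubert's number $\mathsf T^8=4$ gives $\deg[M^V]\loc=2^{-15}$. So the signed sum equals $8$. This agrees with the torsion refined invariants predicted in \cite{KKSS}, which give $64415616-64419296+29504/8=8$.
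\end{example}

\appendix
\section{Deferred proofs}\label{app}

\subsection{Proof of Fact \ref{fact:KL}(3) without global resolutions}\label{app:loc}
Let $D\to\BA^1$ be the derived deformation of $\CP$ to the normal bundle of $\CP^T$, as in \cite{AKLPR}. The torus acts on $D$ and acts trivially on this $\BA^1$. The fibre over $1$ is $\CP$, and the fibre over $0$ is $\mathrm{pr}\colon\Tot(N)\to\CP^T$. All fibres are quasi-smooth, hence so is $D$.

Pull $w$ back along $D\to\CP$. On $\Tot(N)$, this potential is pulled back from $\CP^T$. The fixed locus of $D(w)$ is $\CP^T(w)\times\BA^1$. By the concentration theorem, after inverting $\lambda$ the class $[D]\loc$ is the pushforward of $\gamma\times[\BA^1]$ for some class $\gamma$ on $\CP^T(w)$. Restricting to the two fibres and using Fact \ref{fact:KL}(1), we find
\[
[\CP]\loc=\iota_*\gamma,\qquad \mathrm{pr}^![\CP^T]\loc=[\Tot N]\loc=0_*\gamma .
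\]
By \cite{AKLPR}, we have $\mathrm{pr}^!=0_*(-/e(N))$, and $0_*$ is an isomorphism after inverting $\lambda$. Hence $\gamma=[\CP^T]\loc/e(N)$. \qed

\subsection{Proof of Lemma \ref{lem:kn}}\label{app:kn}
Since $H$ is a vector bundle, the map $H^0(F)\to H^1(F)^\vee$ is injective at each point. So the cosection is nonzero on the relative obstruction space $H^1(F)$ away from the zero section, and Fact \ref{fact:KL}(2) applies. The group $A_*(\CN)$ is generated by classes of smooth projective varieties mapping to $\CN$. We may therefore assume that $\CN=B$ is such a variety.

(1) The rank of $F$ is zero, so $[\Tot F]\loc$ is a multiple of $[B]$. By Fact \ref{fact:KL}(1), the multiplicity can be computed at any point of $B$. There $F=H^0\oplus H^1[-1]$, and the form is a perfect pairing between $H^0$ and $H^1$. The localized class is $(-1)^{\dim H^0}$, by \cite[\S2]{KL}.

(2) We may assume that $H$ is trivial. Choose a resolution $F=[F_0\xrightarrow{d}F_1]$ in which $F_1$ is a sum of copies of a very negative line bundle, so that $H^1(B,\bigwedge^2F_1^\vee)=0$. The form lies in $H^{-1}$ of the complex
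\[
\Sym^2F^\vee=\bigl[\textstyle\bigwedge^2F_1^\vee\to F_1^\vee\otimes F_0^\vee\to\Sym^2F_0^\vee\bigr].
\]
By the vanishing above, it is represented by a map $b\colon F_0\to F_1^\vee$ with $\langle bv,dv\rangle=0$. Since $H$ is a vector bundle, $(d,b)$ embeds $F_0$ as an isotropic subbundle of $F_1\oplus F_1^\vee$, and $H=F_0^\perp/F_0$.

Thus $H$ has even rank and carries a nondegenerate form. This form is constant, since $H$ is trivial and $B$ is projective. So $H$ contains a trivial isotropic line. Its preimage $F_0'\supset F_0$ is again an isotropic subbundle, and it defines a complex $F'=[F_0'\to F_1]$ with a form extending that of $F$.

Now $\Tot(F)$ is the derived zero locus in $\Tot(F')$ of the function $F_0'\to F_0'/F_0\cong\OO$. By Fact \ref{fact:KL}(1), $[\Tot F]\loc=0^![\Tot F']\loc$. The class $[\Tot F']\loc$ lives on the zero section, where this function vanishes. There $0^!$ acts as $c_1(\OO)=0$. \qed

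\end{document}
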